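\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\fB}{\mathfrak{B}}\newcommand{\fT}{\mathfrak{T}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}

\begin{document}
\title{Second-Order Asymptotics of\\ Multiterminal Secret-Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
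\maketitle

\begin{abstract}
We study the length of the longest secret key that an arbitrary number of terminals can obtain from correlated observations and interactive public communication, at a fixed error $\epsilon\in(0,1)$. When all the terminals must obtain the key, we characterize this length in the one-shot setting, up to logarithmic terms, by a quantile of a multivariate information density. For every discrete memoryless source, this gives the exact second-order term with a remainder $O(\log n)$. This term is a quantile of the minimum of several jointly Gaussian variables. When some terminals are only helpers, we determine the second-order term for every source whose optimal fractional partition is unique, and hence for almost every source. Reliability and secrecy are handled separately, by distributed hashing and by privacy amplification. The new ingredient is that the hash lengths solve the omniscience linear program of the source realization, although no terminal initially knows this realization.
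\end{abstract}

\section{Introduction}

Secret-key agreement between two terminals was introduced in \cite{maurer,ac}, and its second-order asymptotics were determined by Hayashi, Tyagi, and Watanabe \cite{htw}. For an arbitrary number of terminals, and an eavesdropper who observes the public communication, Csisz\'ar and Narayan \cite{cn04} showed that the capacity is the joint entropy of the source minus the smallest rate of communication for omniscience. To our knowledge, the second-order term has remained open for three or more terminals. The closest results are the converse of Tyagi and Watanabe \cite{tw15}, which bounds the key length in terms of one fixed partition of the terminals, and their universal protocol \cite{tw17}, which comes within $O(\sqrt{n\log n})$ bits of $n$ times the capacity when there are no helpers. In this paper, we determine the coefficient of $\sqrt n$ for all sources without helpers, and for almost all sources with helpers.

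Two difficulties are absent from the two-terminal problem. First, omniscience imposes one constraint for each subset of terminals, and each constraint fluctuates on the scale $\sqrt n$, as in Slepian--Wolf coding \cite{tk}. Protecting every constraint with its own margin discloses on the order of $\sqrt n$ additional bits, and a disclosed bit cannot be withdrawn. The margins could be avoided if the terminals knew the fluctuations, but these depend on several observations jointly. Second, several partitions can be optimal at once. This already happens for a symmetric Markov chain of three terminals, and a converse that examines one partition at a time is then not tight.

Our approach resembles that of Chou \cite{chou} to private communication over quantum multiple-access channels. There, reliability and privacy are decoupled, and each terminal hashes its own data independently. Collisions are classified according to the subset of terminals at which two realizations differ, the information densities of all the subsets are controlled on a single event, and submodularity is used to find feasible rates. We apply similar steps to \emph{each realization} of the source, with information densities in place of entropies. The resulting hash lengths depend on the realization, and our main task is to let the terminals find them.

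Without helpers, we use the greedy algorithm for the Dilworth truncation, which is known to compute optimal omniscience rates from the entropies \cite{milo,ding}. We observe that the subset that determines a terminal's greedy step is always one that this terminal can decode from the preceding messages. The terminals can therefore execute the algorithm themselves, each speaking once. The protocol of \cite{tw17} also exploits omniscience within subsets, but it raises all the rates gradually over many rounds and works with empirical entropies. With helpers, the constraints no longer have the structure that the greedy algorithm requires. We then let one user recover nearly all of the source by incremental hashing \cite{draper,htw}, while deliberately leaving the other users short. This user announces the fluctuations, and a second round of hashes corrects all the constraints at once.

Our contributions are the following. (i) We prove a one-shot converse that holds for all fractional partitions simultaneously, for any set of helpers and any $\epsilon<1$. (ii) Without helpers, we prove a matching one-shot achievability result, which yields the capacity of general sources. (iii) Without helpers, we obtain the second-order term of every discrete memoryless source. (iv) With helpers, we obtain the second-order term whenever the optimal fractional partition is unique. For the remaining sources with helpers, which form a set of measure zero, we prove only an upper bound on this term.

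A strong converse with helpers, under a vanishing secrecy requirement, appears in \cite{tn}. We also refer to \cite{bct} for recent second-order results on privacy amplification alone, and to \cite{sw,sun} for conference key rates of quantum sources.

Section~\ref{secps} states the problem and Section~\ref{secmr} contains our results. Section~\ref{secprelim} collects three lemmas. Sections~\ref{secall} and~\ref{sechelp} present the coding schemes without and with helpers, Section~\ref{secconv} proves the converse, and Section~\ref{secasym} derives the asymptotic expansions. Section~\ref{secconcl} concludes.

\section{Notation}

Logarithms are in base two, $[L]\triangleq\{1,\dots,L\}$, and $Q$ is the tail function of the standard Gaussian law. For $r\in\mathbb R^L$ and $\cS\subseteq[L]$, let $r(\cS)\triangleq\sum_{l\in\cS}r_l$. The $\epsilon$-quantile of a real random variable $Z$ is $q_\epsilon(Z)\triangleq\sup\{t:\PP[Z<t]\leq\epsilon\}$. It satisfies $\PP[Z<q_\epsilon(Z)]\leq\epsilon$.

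For a random vector $X=(X_l)_{l\in[L]}$ with law $p$, a realization $x$ with $p(x)>0$, and disjoint sets $\cS,\cT$, define
\[
h_x(\cS)\triangleq-\log p_{X_\cS}(x_\cS),\qquad
h_x(\cS|\cT)\triangleq h_x(\cS\cup\cT)-h_x(\cT),
\]
where $X_\cS\triangleq(X_l)_{l\in\cS}$. We omit the subscript $x$ when it is clear, and we abbreviate
\[
\bar h_x(\cB)\triangleq h_x(\cB|\cB^c),\qquad \bar H(\cB)\triangleq H(X_\cB|X_{\cB^c}).
\]
The set function $\bar h_x$ is non-decreasing, and $\bar H$ is supermodular. For disjoint $\cB,\cS$,
\begin{equation}\label{eqdiff}
h_x(\cS|(\cB\cup\cS)^c)=\bar h_x(\cB\cup\cS)-\bar h_x(\cB).
\end{equation}

\section{Problem Statement}\label{secps}

Let $\cL\triangleq[L]$ be a set of terminals, and let $\cA\subseteq\cL$, with $|\cA|\geq2$, be the set of \emph{users}. The other terminals are \emph{helpers}. Terminal $l$ observes $X_l$, where $X=(X_l)_{l\in\cL}$ has a known law $p$ on a finite set $\cX=\prod_l\cX_l$.

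\begin{defn}
A key agreement protocol with key set $\cK$ consists of
\begin{itemize}
\item finite random variables $U_l$, $l\in\cL$, independent of each other and of $X$, where $U_l$ is private to Terminal $l$;
\item finitely many public messages $F=(F_1,F_2,\dots)$, where $F_t$ is a function of $(X_{l_t},U_{l_t},F_1,\dots,F_{t-1})$ for a fixed speaker $l_t$;
\item for each user $a\in\cA$, a key $K_a\in\cK$ that is a function of $(X_a,U_a,F)$.
\end{itemize}
\end{defn}
Messages may be blank, so that adaptive speaking orders are included.

\begin{defn}
Let $\mu$ be the uniform law on $\{(k,\dots,k):k\in\cK\}\subseteq\cK^{\cA}$. A protocol generates an $\epsilon$-secret key if
\begin{equation}\label{eqsec}
\tfrac12\|p_{K_\cA F}-\mu\times p_F\|_1\leq\epsilon.
\end{equation}
The supremum of $\log|\cK|$ over such protocols is denoted by $S_\epsilon(X)$.
\end{defn}
This is the criterion of \cite{tw15}, which combines reliability and secrecy. We write $X^n$ for $n$ independent copies of $X$.

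Let $\fB\triangleq\{\cB\subseteq\cL:\cB\neq\emptyset,\ \cA\not\subseteq\cB\}$, and let $\Lambda$ be the polytope of \emph{fractional partitions}, i.e., of vectors $\lambda\in\mathbb R_+^{\fB}$ with $\sum_{\cB\ni l}\lambda_\cB=1$ for all $l\in\cL$. Define
\[
\imath_\lambda(x)\triangleq h_x(\cL)-\sum_{\cB\in\fB}\lambda_\cB\,\bar h_x(\cB).
\]
By \cite{cn04,cn08}, the secret-key capacity is
\begin{equation}\label{eqcap}
C=\min_{\lambda\in\Lambda}\EE[\imath_\lambda(X)].
\end{equation}
When $\cA=\cL$, let $\Pi$ be the set of partitions of $\cL$ into at least two blocks. For $\pi\in\Pi$, define
\[
\imath_\pi(x)\triangleq\frac{\sum_{\cC\in\pi}h_x(\cC)-h_x(\cL)}{|\pi|-1},\qquad
\imath(x)\triangleq\min_{\pi\in\Pi}\imath_\pi(x).
\]
Note that $\imath_\pi=\imath_\lambda$ for the fractional partition with weight $1/(|\pi|-1)$ on the complement of each block. In this case $C=\min_\pi\EE[\imath_\pi(X)]$ by \cite{cz}.

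\section{Main results}\label{secmr}

We begin with a one-shot converse for an arbitrary set of users.

\begin{thm}\label{thconv}
For any source, any $\cA$, and any $\epsilon,\eta>0$ with $\epsilon+\eta<1$,
\[
S_\epsilon(X)\leq q_{\epsilon+\eta}\Big(\min_{\lambda\in\Lambda}\imath_\lambda(X)\Big)+(2L+1)\Big(L+1+\log\frac1\eta\Big).
\]
\end{thm}
\begin{proof}
See Section~\ref{secconv}.
\end{proof}

Without helpers, the minimum above is at most $\imath(X)$. The next result shows that the bound is then tight up to logarithmic terms.

\begin{thm}\label{thone}
Let $\cA=\cL$ and $0<3\eta<\epsilon<1$. Define
\[
\gamma\triangleq2L+1+\Big\lceil\log\frac1\eta\Big\rceil,\qquad
\Phi\triangleq(\gamma+2)\frac{L(L+1)}2,\qquad
N\triangleq\lceil\log|\cX|\rceil+\gamma+\Phi+1.
\]
For any source,
\[
S_\epsilon(X)\geq q_{\epsilon-3\eta}(\imath(X))-\Phi-L\log N-2\log\frac1\eta-2.
\]
Apart from the publication of the hash functions, each terminal sends a single message.
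\end{thm}
\begin{proof}
See Section~\ref{secall}.
\end{proof}

The following capacity formula requires neither memorylessness nor stationarity. For $L=2$, it is due to \cite{htw}.

\begin{cor}
Let $\cA=\cL$, and let $(X^{(n)})_{n\geq1}$ be sources with $\log\log|\cX^{(n)}|=o(n)$. Then $\lim_{\epsilon\to0}\liminf_{n}\frac1nS_\epsilon(X^{(n)})$ equals the limit inferior in probability of $\frac1n\imath(X^{(n)})$.
\end{cor}
\begin{proof}
Take $\eta=\epsilon/4$ in Theorems~\ref{thconv} and~\ref{thone}. The additive terms are $o(n)$, and the limit inferior in probability \cite{han} of a sequence $Z_n$ equals $\lim_{\epsilon\to0}\liminf_nq_\epsilon(Z_n)$.
\end{proof}

We now turn to memoryless sources. The implied constants below depend on $p$ and $\epsilon$.

\begin{thm}\label{thall}
Let $\cA=\cL$ and $\epsilon\in(0,1)$. Let $\Pi^*$ be the set of partitions with $\EE[\imath_\pi(X)]=C$, and let $(Z_\pi)_{\pi\in\Pi^*}$ be a centered Gaussian vector with the same covariance as $(\imath_\pi(X))_{\pi\in\Pi^*}$. For any source,
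\[
S_\epsilon(X^n)=nC+\sqrt n\,q_\epsilon\Big(\min_{\pi\in\Pi^*}Z_\pi\Big)+O(\log n).
\]
\end{thm}
\begin{proof}
See Section~\ref{secasym}.
\end{proof}

\begin{ex}
Let $X_1$ be a uniform bit, $X_2=X_1\oplus N_1$, and $X_3=X_2\oplus N_2$, where $N_1,N_2$ are independent Bernoulli variables with parameter $\alpha\in(0,1/2)$, independent of $X_1$. Put $J_i\triangleq1+\log p_{N_i}(N_i)$. The optimal partitions are $1|23$, $12|3$, and $1|2|3$, with densities $J_1$, $J_2$, and $(J_1+J_2)/2$. With $V\triangleq\mathrm{Var}(J_1)$, Theorem~\ref{thall} gives
\[
S_\epsilon(X^n)=n\EE[J_1]+\sqrt{nV}\,Q^{-1}\big(\sqrt{1-\epsilon}\big)+O(\log n).
\]
For $\epsilon\leq1/2$, the best bound from a single partition has the strictly larger term $\sqrt{nV}\,Q^{-1}(1-\epsilon)$.
\end{ex}

Finally, we allow helpers.

\begin{thm}\label{thhelp}
Let $\cA$ be arbitrary and $\epsilon\in(0,1)$. Assume that the minimum in \eqref{eqcap} is attained at a unique $\lambda$, and let $V\triangleq\mathrm{Var}(\imath_\lambda(X))$. Then
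\[
S_\epsilon(X^n)=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+O(n^{1/3}).
\]
If $|\cX_l|\geq2$ for all $l$, the assumption holds for Lebesgue-almost every law $p$ on $\cX$.
\end{thm}
\begin{proof}
See Sections~\ref{sechelp} and~\ref{secasym}.
\end{proof}

\section{Preliminary results}\label{secprelim}

A \emph{hash} encodes its input injectively as a binary vector and multiplies it by a uniformly random binary matrix. A hash of length $r$ consists of the first $r$ output bits, on which two distinct inputs agree with probability $2^{-r}$. Different hashes use independent matrices, which are published at the start of the protocol.

\subsection{Distributed source coding by hashing}

Let $Y=(Y_j)_{j\in\cJ}$ be a finite random vector, and let $\cU\subseteq\cJ$. A decoder knows the components $y_{\cJ\setminus\cU}$ of a realization $y$. It also knows several hashes, each computed from a fixed group of components of $y$. For $\cS\subseteq\cU$, let $r[\cS]$ be the total length of the hashes that read at least one component in $\cS$.

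Fix $\gamma>0$. We call $y'$ \emph{admissible} if $p_Y(y')>0$, $y'_{\cJ\setminus\cU}=y_{\cJ\setminus\cU}$, and
\begin{equation}\label{eqadm}
h_{y'}(\cS|\cJ\setminus\cS)\leq r[\cS]-\gamma\qquad\text{for all non-empty }\cS\subseteq\cU.
\end{equation}
The \emph{$(\cJ,\cU)$-decoder} returns the first admissible $y'$ whose hashes agree with those of $y$, and returns nothing if there is none. A \emph{false candidate} is an admissible $y'\neq y$ whose hashes agree with those of $y$.

\begin{lem}\label{lemdec}
For fixed $y$ and fixed lengths, a false candidate exists with probability at most $2^{|\cU|-\gamma}$.
\end{lem}
\begin{proof}
See Appendix~\ref{appdec}.
\end{proof}
This is the usual Slepian--Wolf bound \cite{slepian}, organized by subsets as in the proof of \cite[Lemma 1]{chou}. In our schemes, we first define \emph{ideal lengths} that are functions of the source realization only. We apply Lemma~\ref{lemdec} to these lengths, and then show that the terminals use exactly these lengths unless a false candidate exists.

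\subsection{Privacy amplification after hashing with variable lengths}

Consider a protocol that is deterministic once the matrices $M$ are published, and in which each user outputs an estimate of $X$.

\begin{lem}\label{lempa}
Let $\cE\subseteq\cX$, let $\Sigma$ be a finite set, and let $\sigma:\cE\to\Sigma$ and $\ell:\Sigma\to\mathbb N$. Suppose that some pairs $(x,M)$ with $x\in\cE$ are declared regular, in such a way that
\begin{enumerate}
\item for each $x\in\cE$, the pair $(x,M)$ is regular with probability at least $1-\eta$;
\item on a regular pair, every user outputs $x$;
\item for each value of $M$ and each $\sigma_0\in\Sigma$, the regular pairs with $\sigma(x)=\sigma_0$ produce at most $2^{\ell(\sigma_0)}$ transcripts;
\item $h_x(\cL)-\ell(\sigma(x))\geq s$ for all $x\in\cE$.
\end{enumerate}
Then, for $\epsilon\geq\PP[X\notin\cE]+2\eta$,
\[
S_\epsilon(X)\geq s-\log|\Sigma|-2\log\frac1\eta-1.
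\]
The key is a hash of the users' estimates.
\end{lem}
\begin{proof}
See Appendix~\ref{apppa}.
\end{proof}

\subsection{Quantiles of a minimum of sums}

\begin{lem}\label{lemclt}
Let $(g_j)_{j\in\cJ}$ be finitely many real functions on the support of $X$. Let $\nu\triangleq\min_j\EE[g_j(X)]$, and let $\cJ^*$ be the set of minimizers. Let $(Z_j)_{j\in\cJ^*}$ be centered Gaussian with the covariance of $(g_j(X))_{j\in\cJ^*}$. If $\epsilon\in(0,1)$ and $\epsilon_n=\epsilon+O(n^{-1/2})$, then, for independent copies $X^{[1]},\dots,X^{[n]}$ of $X$,
\[
q_{\epsilon_n}\Big(\min_{j\in\cJ}\sum_{t=1}^ng_j(X^{[t]})\Big)=n\nu+\sqrt n\,q_\epsilon\Big(\min_{j\in\cJ^*}Z_j\Big)+O(1).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{appclt}.
\end{proof}

\section{Achievability without helpers: Theorem~\ref{thone}}\label{secall}

Let $s\triangleq q_{\epsilon-3\eta}(\imath(X))$. We assume $s\geq0$, since the claim is otherwise trivial. Define
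\[
\varphi(k)\triangleq(\gamma+2)\Big(Lk-\frac{k(k-1)}2\Big),
\]
so that $\varphi(L)=\Phi$. For non-empty $\cC\subseteq\cL$, define the integer
\begin{equation}\label{eqf}
f_x(\cC)\triangleq\lceil h_x(\cC)-s\rceil+\varphi(|\cC|),
\end{equation}
which depends only on $x_\cC$. It is the number of bits that the terminals in $\cC$ are allowed to disclose in total. The term $\varphi$ provides a decoding margin and compensates for the fact that $h_x$ is only approximately submodular.

\subsection{Coding scheme}

\textbf{Step 1}: The terminals speak in the order $1,\dots,L$. When its turn comes, Terminal $l$ knows the lengths $r_1,\dots,r_{l-1}$ and the hashes sent before. For each $\cC$ with $l\in\cC\subseteq[l]$, it runs the $(\cC,\cC\setminus\{l\})$-decoder on the hashes of $\cC\setminus\{l\}$. For $\cC=\{l\}$, this decoder simply returns $x_l$. Whenever the decoder returns some $x'_\cC$, the terminal computes
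\[
f_{x'}(\cC)-r(\cC\setminus\{l\}).
\]
It takes for $r_l$ the smallest of these numbers, clipped to $[1,N]$, and publishes a hash of $x_l$ of length $r_l$.

\textbf{Step 2}: Each terminal $l$ runs the $(\cL,\cL\setminus\{l\})$-decoder, and uses a default value if nothing is returned.

\textbf{Step 3}: The terminals hash their estimates as in Lemma~\ref{lempa}.

\subsection{Coding scheme analysis}

\subsubsection{A good set of realizations}
Let $\cE$ be the set of $x$ such that $p(x)>0$, $\imath(x)\geq s$, $h_x(\cL)\leq\log|\cX|+\gamma$, and
\begin{equation}\label{eqsub}
h_x(\cS\cup\cT)+h_x(\cS\cap\cT)\leq h_x(\cS)+h_x(\cT)+\gamma\qquad\text{for all }\cS,\cT\subseteq\cL.
\end{equation}
For each pair $(\cS,\cT)$,
\[
\EE\left[\frac{p(X_\cS)\,p(X_\cT)}{p(X_{\cS\cup\cT})\,p(X_{\cS\cap\cT})}\right]
\leq\sum_{x_{\cS\cup\cT}:\,p(x_{\cS\cap\cT})>0}\frac{p(x_\cS)\,p(x_\cT)}{p(x_{\cS\cap\cT})}=1.
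\]
By Markov's inequality, each instance of \eqref{eqsub} thus fails with probability at most $2^{-\gamma}$. The same bound holds for the condition on $h_x(\cL)$. Hence
\begin{equation}\label{eqgood}
\PP[X\notin\cE]\leq\epsilon-3\eta+(4^L+1)2^{-\gamma}\leq\epsilon-2\eta.
\end{equation}

Fix $x\in\cE$ and write $f=f_x$. We need three properties of $f$.

First, $\varphi(k)-\varphi(k-1)\geq\gamma+2$ for $1\leq k\leq L$. Consequently,
\begin{equation}\label{eqinc}
f(\cC)-f(\cC\setminus\cS)\geq h(\cS|\cC\setminus\cS)+\gamma\qquad\text{for }\emptyset\neq\cS\subsetneq\cC.
\end{equation}

Second, a direct computation gives
\[
\varphi(|\cS|)+\varphi(|\cT|)-\varphi(|\cS\cup\cT|)-\varphi(|\cS\cap\cT|)=(\gamma+2)\,|\cS\setminus\cT|\,|\cT\setminus\cS|.
\]
If neither set contains the other, this is at least $\gamma+2$, which absorbs the term $\gamma$ in \eqref{eqsub} and two rounding errors. Therefore
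\begin{equation}\label{eqfsub}
f(\cS\cup\cT)+f(\cS\cap\cT)\leq f(\cS)+f(\cT)\qquad\text{whenever }\cS\cap\cT\neq\emptyset.
\end{equation}

Third, for $\pi\in\Pi$, the inequality $\imath_\pi(x)\geq s$ and the subadditivity of $\varphi$ give $\sum_{\cC\in\pi}f(\cC)\geq h(\cL)-s+\varphi(L)$. The left-hand side is an integer, so
\begin{equation}\label{eqpart}
\sum_{\cC\in\pi}f(\cC)\geq f(\cL).
\end{equation}

\subsubsection{Ideal lengths}
Define recursively
\begin{equation}\label{eqgreedy}
r_l\triangleq\min_{\cC:\ l\in\cC\subseteq[l]}\big[f(\cC)-r(\cC\setminus\{l\})\big].
\end{equation}
Taking $l=\max\cC$ shows that $r(\cC)\leq f(\cC)$ for every non-empty $\cC$. We call $\cC$ \emph{tight} if equality holds.

A minimizer in \eqref{eqgreedy} is tight, so every terminal belongs to a tight set. If two tight sets $\cS,\cT$ intersect, then \eqref{eqfsub} gives
\[
r(\cS\cup\cT)+r(\cS\cap\cT)=f(\cS)+f(\cT)\geq f(\cS\cup\cT)+f(\cS\cap\cT),
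\]
so their union is tight. The maximal tight sets therefore partition $\cL$. Either $\cL$ is the only block, or \eqref{eqpart} gives $r(\cL)\geq f(\cL)$. In both cases,
\begin{equation}\label{eqtotal}
r(\cL)=f(\cL).
\end{equation}

If $\cC$ is tight and $\emptyset\neq\cS\subsetneq\cC$, then, by \eqref{eqinc},
\begin{equation}\label{eqtight}
r(\cS)=f(\cC)-r(\cC\setminus\cS)\geq f(\cC)-f(\cC\setminus\cS)\geq h(\cS|\cC\setminus\cS)+\gamma.
\end{equation}
With $\cC=\cL$ and $\cS=\{l\}$, this gives $r_l\geq1$. It follows that $r_l\leq f(\cL)\leq N$, so that the ideal lengths are not affected by the clipping.

\subsubsection{Reliability}
Call $(x,M)$ regular if, at the ideal lengths, none of the decoders in Steps 1 and 2 has a false candidate. There are at most $2^L+L$ decoders. By Lemma~\ref{lemdec}, regularity fails with probability at most $(2^L+L)2^{L-1-\gamma}\leq\eta$.

Consider a regular pair, and assume that Terminals $1,\dots,l-1$ have used the ideal lengths. Every value returned by a decoder of Terminal $l$ is correct, so every number that it computes is one of the terms in \eqref{eqgreedy}. Let $\cC$ attain the minimum in \eqref{eqgreedy}. Since $\cC$ is tight, \eqref{eqtight} shows that $x_\cC$ is admissible for the $(\cC,\cC\setminus\{l\})$-decoder. This decoder therefore returns $x_\cC$, and Terminal $l$ selects the ideal length.

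By induction, all the lengths are ideal. By \eqref{eqtotal} and \eqref{eqtight}, $x$ is admissible for every decoder of Step 2, and all the terminals recover it.

\subsubsection{Secrecy and key length}
Let $\sigma(x)\triangleq(r_l)_{l\in\cL}\in[N]^L$ and $\ell(\sigma(x))\triangleq r(\cL)$. Given $M$ and $\sigma(x)$, a regular transcript is determined by $r(\cL)$ hash bits. By \eqref{eqf} and \eqref{eqtotal},
\[
h_x(\cL)-r(\cL)\geq s-1-\Phi.
\]
Lemma~\ref{lempa} and \eqref{eqgood} now give Theorem~\ref{thone}. \hfill$\blacksquare$

\section{Achievability with helpers}\label{sechelp}

This section proves the following statement.

\begin{prop}\label{prophelp}
If \eqref{eqcap} has a unique minimizer $\lambda$, then $S_\epsilon(X^n)\geq q_{\epsilon-3/n}(\imath_\lambda(X^n))-O(n^{1/3})$.
\end{prop}

Let $\fT\triangleq\{\cB:\lambda_\cB>0\}$. The total length of the hashes is the $\lambda$-weighted sum of the lengths sent by the sets in $\fT$. We must therefore ensure that each $\cB\in\fT$ sends only $\bar h(\cB)+O(n^{1/3})$ bits.

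\subsection{Structure of the linear program}

The omniscience program minimizes $R(\cL)$ subject to $R(\cB)\geq\bar H(\cB)$ for $\cB\in\fB$. Its dual maximizes $\sum_\cB\lambda_\cB\bar H(\cB)$ over $\Lambda$. By strict complementary slackness (Lemma~\ref{lemlp}) and the uniqueness of $\lambda$, there exist $R\in\mathbb R^L$ and $\delta>0$ such that
\begin{equation}\label{eqslack}
R(\cB)=\bar H(\cB)\ \ \text{for }\cB\in\fT,\qquad
R(\cB)\geq\bar H(\cB)+\delta\ \ \text{for }\cB\in\fB\setminus\fT.
\end{equation}
Singletons belong to $\fB$. Hence $R_l\geq0$ for all $l$, and $R_l\geq\delta$ unless $\{l\}\in\fT$. Since $\lambda$ is unique, it is a vertex of $\Lambda$, and the indicator vectors of the sets in $\fT$ are linearly independent.

Assume that Terminal 1 is a user. We call it the \emph{leader}. The sets of $\fT$ that do not contain 1 form a chain. Indeed, let $\cB,\cB'$ be two such sets, so that $\cB\cup\cB'\in\fB$. By the supermodularity of $\bar H$ and \eqref{eqslack}, $\cB\cup\cB'\in\fT$ and $\cB\cap\cB'\in\fT\cup\{\emptyset\}$. The identity $\one_\cB+\one_{\cB'}=\one_{\cB\cup\cB'}+\one_{\cB\cap\cB'}$ then contradicts linear independence unless the two sets are nested.

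Write this chain as $\cB_1\subsetneq\dots\subsetneq\cB_k$, and put $\cB_0\triangleq\emptyset$ and $\cB_{k+1}\triangleq\cL\setminus\{1\}$. Define the layers $\cG_j\triangleq\cB_j\setminus\cB_{j-1}$, where $\cG_{k+1}$ may be empty. In each layer $\cG_j$ with $j\leq k$, choose one \emph{designated} terminal. If $l\neq1$ and $\{l\}\in\fT$, then $\{l\}=\cG_1$ and $l$ is designated.

By linear independence, we can choose $v\in\mathbb R^L$ such that, for $\cB\in\fT$,
\begin{equation}\label{eqv}
v(\cB)=\begin{cases}0&\text{if }1\notin\cB,\\-|\cB\setminus\{1\}|&\text{if }1\in\cB.\end{cases}
\end{equation}
Moving in the direction $v$ leaves the leader's binding constraints unchanged. It creates a deficit in the other binding constraints, and this deficit increases with the set.

\subsection{Coding scheme}

Set
\[
\gamma\triangleq\lceil3\log n\rceil,\quad\theta\triangleq n^{1/3},\quad\tau\triangleq\sqrt n\log n,\quad w\triangleq n^{0.55},\quad m\triangleq\lceil n^{0.6}\rceil,\quad n'\triangleq n-m,
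\]
and assume that $n$ is large. Split the realization into a first block $x'$ of length $n'$ and a second block $x''$ of length $m$. We write $\bar h'$ and $\bar h''$ for their information densities. Define
\[
\rho\triangleq n'R+wv,\qquad D\triangleq\rho_1.
\]
We have $D\geq0$, because either $R_1\geq\delta$, or $\{1\}\in\fT$ and $v_1=0$. To keep the protocol finite on all inputs, every length and every announced integer is clipped to $[0,n^2]$, and a default value is used after a decoding failure.

\textbf{Step 1}: The leader recovers $x'$ layer by layer, for $j=k+1,k,\dots,1$. Each non-designated terminal $l\in\cG_j$ publishes a hash of $x'_l$ of length $\lceil\rho_l\rceil$. The leader, who already has an estimate of $x'_{\cB_j^c}$, uses the $(\cB_{j-1}^c,\cG_j)$-decoder for the first block. If $j=k+1$, it runs this decoder once. If $j\leq k$, the designated terminal publishes a hash of its first block one bit at a time. The leader runs the decoder at each length, starting from zero, and says ``stop'' as soon as a value is returned. Let $r'_l$ be the number of hash bits sent by Terminal $l$, with $r'_1\triangleq0$.

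\textbf{Step 2}: The leader announces $b_\cB\triangleq\lceil\bar h'(\cB)\rceil$ for all $\cB\in\fT$, computed from its estimate of $x'$. Every terminal then solves the linear system
\begin{equation}\label{equ}
u(\cB)=b_\cB-r'(\cB)-D\one\{1\in\cB\}+\theta,\qquad\cB\in\fT,
\end{equation}
for $u\in\mathbb R^L$, with a fixed linear right inverse. Such an inverse exists by linear independence. Terminal $l$ publishes a second hash, which reads \emph{both} $x'_l$ and $x''_l$, of length
\begin{equation}\label{eqrpp}
r''_l\triangleq\big\lceil mR_l+D\one\{l=1\}+u_l\big\rceil.
\end{equation}

\textbf{Step 3}: Each user runs the decoder for the $2L$ components $(x'_l,x''_l)_{l\in\cL}$, of which it knows two, using all the hashes. The users then hash their estimates as in Lemma~\ref{lempa}.

\subsection{Coding scheme analysis}

Call $x=(x',x'')$ \emph{typical} if it has positive probability and, for all $\cB\subseteq\cL$,
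\begin{equation}\label{eqtyp}
|\bar h'(\cB)-n'\bar H(\cB)|\leq\tau,\qquad|\bar h''(\cB)-m\bar H(\cB)|\leq\sqrt m\log n.
\end{equation}
By Hoeffding's inequality, $X^n$ is typical with probability at least $1-1/n$. Fix a typical $x$. All the estimates below are uniform in $x$.

\subsubsection{Ideal lengths in Step 1}
Let $r'_l=\lceil\rho_l\rceil$ for the non-designated terminals $l\neq1$. Define the lengths of the designated terminals by
\begin{equation}\label{eqlayer}
r'(\cG_j)=\big\lceil\bar h'(\cB_j)-\bar h'(\cB_{j-1})\big\rceil+\gamma,\qquad j\leq k.
\end{equation}
By \eqref{eqslack} and \eqref{eqv}, $\rho(\cG_j)=n'(\bar H(\cB_j)-\bar H(\cB_{j-1}))$. Hence \eqref{eqtyp} gives $r'_l=\rho_l+O(\tau)$ for all $l\neq1$. These lengths are non-negative: either $R_l\geq\delta$, or $\{l\}=\cG_1$ and \eqref{eqlayer} applies.

Define the \emph{deficit} $d(\cB)\triangleq\bar h'(\cB)-r'(\cB)$. Since $r'_1=0=\rho_1-D$,
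\begin{equation}\label{eqd}
d(\cB)=D\one\{1\in\cB\}-n'\big(R(\cB)-\bar H(\cB)\big)-wv(\cB)+O(\tau).
\end{equation}
Put $\Gamma\triangleq L(\gamma+1)$. Summing \eqref{eqlayer}, and specializing \eqref{eqd}, we obtain
\begin{align}
-\Gamma\leq d(\cB)&\leq0&&\text{if }\cB\in\{\cB_0,\dots,\cB_k\},\label{eqd1}\\
d(\cB)&=D+w|\cB\setminus\{1\}|+O(\tau)&&\text{if }1\in\cB\in\fT,\label{eqd2}\\
d(\cB)&\leq D\one\{1\in\cB\}-n'\delta+O(w)&&\text{if }\cB\in\fB\setminus\fT.\label{eqd3}
\end{align}

The purpose of $v$ is to ensure the following monotonicity:
\begin{equation}\label{eqmono}
d(\cS)\leq d(\cB)+\Gamma\qquad\text{for all }\cS\subseteq\cB\in\fT.
\end{equation}
To prove it, we first check that $d(\cB)\geq-\Gamma$. This follows from \eqref{eqd1} if $1\notin\cB$, from $d(\{1\})=\bar h'(\{1\})\geq0$ if $\cB=\{1\}$, and from \eqref{eqd2} and $\tau=o(w)$ otherwise. If $1\notin\cS$, then $d(\cS)\leq0$ by \eqref{eqd1} or \eqref{eqd3}, and \eqref{eqmono} follows. If $1\in\cS\subsetneq\cB$, then \eqref{eqd2} applies to $\cB$, and \eqref{eqd2} or \eqref{eqd3} applies to $\cS$. In both cases $d(\cS)\leq d(\cB)$, which completes the proof of \eqref{eqmono}.

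\subsubsection{Admissibility in Step 1}
Let $\emptyset\neq\cS\subseteq\cG_j$. By \eqref{eqdiff}, Condition \eqref{eqadm} for the true realization reads
\[
d(\cB_{j-1})-d(\cB_{j-1}\cup\cS)\geq\gamma.
\]
If $\cS=\cG_j$ and $j\leq k$, this holds by \eqref{eqlayer}, and it fails at any smaller length of the designated terminal. In all the other cases, $\cB_{j-1}\cup\cS\in\fB\setminus\fT$, and the left-hand side is at least $n'\delta-O(w)$ by \eqref{eqd1} and \eqref{eqd3}. The true realization is thus admissible at the ideal lengths, and for $j\leq k$ it is not admissible earlier.

\subsubsection{Admissibility in Step 3}
Define the ideal lengths $r''$ by \eqref{equ} and \eqref{eqrpp}, with the true $x'$ and the ideal $r'$. By \eqref{eqd1} and \eqref{eqd2}, the right-hand side of \eqref{equ} is $O(w)$, and so is $u$. Using \eqref{eqslack}, we get
\begin{align}
0\leq r''(\cB)-m\bar H(\cB)-d(\cB)-\theta&\leq L+1&&\text{if }\cB\in\fT,\label{eqr1}\\
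r''(\cB)-m\bar H(\cB)&\geq D\one\{1\in\cB\}+m\delta-O(w)&&\text{if }\cB\in\fB\setminus\fT.\label{eqr2}
\end{align}
We claim that
\begin{equation}\label{eqkey}
r''(\cB)-m\bar H(\cB)\geq d(\cS)+\sqrt m\log n+\gamma\qquad\text{for all }\cS\subseteq\cB\in\fB.
\end{equation}
If $\cB\in\fT$, this follows from \eqref{eqr1} and \eqref{eqmono}, because $\Gamma+\sqrt m\log n+\gamma=o(\theta)$. If $\cB\notin\fT$, then \eqref{eqd1}--\eqref{eqd3} give $d(\cS)\leq D\one\{1\in\cB\}+O(w)$, and the claim follows from \eqref{eqr2}, because $w=o(m)$. Taking $\cS=\emptyset$ and $\cB=\{l\}$ also shows that $r''_l\geq0$. All the ideal lengths and announced integers are $O(n)$, so none of them is clipped.

Now fix a user $a$. A non-empty set of components unknown to this user is described by two sets $\cS',\cS''\subseteq\cL\setminus\{a\}$, one for each block. Their union $\cB$ belongs to $\fB$. The hashes that read these components have total length $r'(\cS')+r''(\cB)$. By \eqref{eqkey}, \eqref{eqtyp}, and the monotonicity of $\bar h''$,
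\[
r'(\cS')+r''(\cB)\geq\bar h'(\cS')+\bar h''(\cB)+\gamma\geq\bar h'(\cS')+\bar h''(\cS'')+\gamma.
\]
The two blocks are independent, so this is exactly Condition \eqref{eqadm} for $x$.

\subsubsection{Reliability}
Call $(x,M)$ regular if there is no false candidate in Step 1, at any length up to the ideal one, or in Step 3, at the ideal lengths. This involves $O(n)$ applications of Lemma~\ref{lemdec}. Regularity thus fails with probability $O(n2^{-\gamma})\leq1/n$.

On a regular pair, the leader stops each layer at the ideal length and recovers it correctly. The announcements and the lengths of Step 2 are then the ideal ones, and every user recovers $x$ in Step 3.

\subsubsection{Secrecy and key length}
Since $\lambda$ is a fractional partition supported on $\fT$, \eqref{eqr1} and \eqref{eqtyp} give
\begin{align*}
r'(\cL)+r''(\cL)&=\sum_{\cB\in\fT}\lambda_\cB\big(r'(\cB)+r''(\cB)\big)\\
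&=\sum_{\cB\in\fT}\lambda_\cB\big(\bar h'(\cB)+m\bar H(\cB)\big)+O(\theta)\\
&=h_x(\cL)-\imath_\lambda(x)+O(\theta).
\end{align*}
Let $\cE$ be the set of typical $x$ with $\imath_\lambda(x)\geq q_{\epsilon-3/n}(\imath_\lambda(X^n))$, so that $\PP[X^n\notin\cE]\leq\epsilon-2/n$. Let $\sigma(x)\triangleq(r',(b_\cB)_{\cB\in\fT})$, which takes $n^{O(1)}$ values. It determines $r''$ and all the replies of the leader. Given $M$ and $\sigma(x)$, a regular transcript is therefore determined by $r'(\cL)+r''(\cL)$ hash bits. Lemma~\ref{lempa} with $\eta=1/n$ gives Proposition~\ref{prophelp}. \hfill$\blacksquare$

\section{Converse: Theorem~\ref{thconv}}\label{secconv}

We prove a pointwise version of the entropy inequalities for interactive communication in \cite{cn04,cn08}. The exceptional events will depend on the sets $\cB$ but not on $\lambda$, which is why all the fractional partitions can be treated together.

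Replacing $X_l$ by $(X_l,U_l)$ does not change any $\imath_\lambda$, because each $-\log p(U_l)$ appears with coefficient $1-\sum_{\cB\ni l}\lambda_\cB=0$. We may thus assume that the protocol is deterministic. For random variables $V,W$, write $h(V|W)\triangleq-\log p_{V|W}(V|W)$. Let $\gamma\triangleq L+1+\log(1/\eta)$, and let $K$ be the key of one fixed user.

Consider the sequence
\[
(T_t)_t\triangleq(F_1,F_2,\dots,K,X_1,\dots,X_L),
\]
and write $T^{t-1}$ for its first $t-1$ terms. Assign $F_t$ to Terminal $l_t$ and $X_l$ to Terminal $l$, and leave $K$ unassigned. For $\cB\subseteq\cL$, let $I_\cB$ be the set of indices assigned to the terminals in $\cB$. The sequence is a function of $X$ and determines $X$. The chain rule therefore gives
\begin{align}
h_X(\cL)&=h(K|F)+\sum_{t\in I_\cL}h(T_t|T^{t-1}),\label{eqc1}\\
\bar h_X(\cB)&=h(K|F,X_{\cB^c})+\sum_{t\in I_\cB}h(T_t|T^{t-1},X_{\cB^c}).\label{eqc2}
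\end{align}
In \eqref{eqc2}, the terms assigned to $\cB^c$ are absent because they are functions of $(T^{t-1},X_{\cB^c})$. We now exclude three kinds of events.

First, for $\cB\in\fB$, let
\[
W_\cB\triangleq\sum_{t\in I_\cB}\big[h(T_t|T^{t-1},X_{\cB^c})-h(T_t|T^{t-1})\big].
\]
Then $2^{W_\cB}$ is the product of the ratios $p(T_t|T^{t-1})/p(T_t|T^{t-1},X_{\cB^c})$. Each ratio has conditional mean at most one given $(T^{t-1},X_{\cB^c})$. Successive conditioning gives $\EE[2^{W_\cB}]\leq1$, and hence $\PP[W_\cB>\gamma]\leq2^{-\gamma}$.

Second, for $\cB\in\fB$, choose a user $a\notin\cB$. Given $(F,X_{\cB^c})$, the key $K_a$ has a fixed value. Consequently,
\[
\PP\big[K=K_a\text{ and }h(K|F,X_{\cB^c})>\gamma\big]\leq2^{-\gamma}.
\]

Third, consider the event that all the keys agree and $h(K|F)\geq\log|\cK|-\gamma$. For each transcript, at most $2^{-\gamma}|\cK|$ keys violate this inequality. The event thus has probability at least $1-2^{-\gamma}$ under $\mu\times p_F$. By \eqref{eqsec}, its true probability is at least $1-\epsilon-2^{-\gamma}$.

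Since $(2|\fB|+1)2^{-\gamma}\leq\eta$, the following inequalities hold together with probability at least $1-\epsilon-\eta$:
\[
h(K|F)\geq\log|\cK|-\gamma,\qquad W_\cB\leq\gamma\ \text{ and }\ h(K|F,X_{\cB^c})\leq\gamma\ \text{ for all }\cB\in\fB.
\]
On this event, for every $\lambda\in\Lambda$,
\begin{align*}
\sum_\cB\lambda_\cB\bar h_X(\cB)
&\stackrel{(a)}\leq\sum_\cB\lambda_\cB\Big(2\gamma+\sum_{t\in I_\cB}h(T_t|T^{t-1})\Big)\\
&\stackrel{(b)}\leq2L\gamma+\sum_{t\in I_\cL}h(T_t|T^{t-1})\\
&\stackrel{(c)}\leq h_X(\cL)-\log|\cK|+(2L+1)\gamma,
\end{align*}
where $(a)$ uses \eqref{eqc2}, $(b)$ uses $\sum_{\cB\ni l}\lambda_\cB=1$ and $\sum_\cB\lambda_\cB\leq L$, and $(c)$ uses \eqref{eqc1}. We conclude that
\[
\PP\Big[\min_{\lambda\in\Lambda}\imath_\lambda(X)<\log|\cK|-(2L+1)\gamma\Big]\leq\epsilon+\eta,
\]
which is Theorem~\ref{thconv}. \hfill$\blacksquare$

\section{Proof of Theorems~\ref{thall} and~\ref{thhelp}}\label{secasym}

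The densities $\imath_\pi(X^n)$ and $\imath_\lambda(X^n)$ are sums of $n$ independent and identically distributed terms.

For Theorem~\ref{thall}, apply Theorems~\ref{thconv} and~\ref{thone} to $X^n$ with $\eta=1/n$. Their additive terms are $O(\log n)$, so
\[
q_{\epsilon-3/n}(\imath(X^n))-O(\log n)\leq S_\epsilon(X^n)\leq q_{\epsilon+1/n}(\imath(X^n))+O(\log n).
\]
Lemma~\ref{lemclt}, applied to $(\imath_\pi)_{\pi\in\Pi}$, gives the result.

For Theorem~\ref{thhelp}, Proposition~\ref{prophelp} and Theorem~\ref{thconv} give
\[
q_{\epsilon-3/n}(\imath_\lambda(X^n))-O(n^{1/3})\leq S_\epsilon(X^n)\leq q_{\epsilon+1/n}(\imath_\lambda(X^n))+O(\log n).
\]
Lemma~\ref{lemclt}, applied to the single function $\imath_\lambda$, gives the expansion, including when $V=0$.

It remains to show that the minimizer is almost always unique. If it is not unique, then two distinct vertices $\lambda,\lambda'$ of $\Lambda$ satisfy
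\[
\Delta(p)\triangleq\sum_{\cB\in\fB}(\lambda_\cB-\lambda'_\cB)\bar H(\cB)=0.
\]
Let $\cT$ be maximal for inclusion among the sets with $\lambda_\cT\neq\lambda'_\cT$. Consider the source in which the terminals of $\cT$ share one uniform bit and all the other observations are constant. For this source, $\bar H(\cB)=\one\{\cT\subseteq\cB\}$, so $\Delta=\lambda_\cT-\lambda'_\cT\neq0$.

The function $\Delta$ is continuous on the probability simplex and real-analytic in its interior. It is therefore not identically zero in the interior, and its zero set has measure zero. There are finitely many pairs of vertices, which completes the proof. \hfill$\blacksquare$

\section{Concluding remarks}\label{secconcl}

We determined the second-order term of multiterminal secret-key agreement for all discrete memoryless sources without helpers, and for almost all of them with helpers. Without helpers, we also obtained a one-shot characterization. In both cases, the attainable key length is, up to lower-order terms, the Csisz\'ar--Narayan expression evaluated on the information densities of the realization.

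One case is left open, namely, that of helpers together with several optimal fractional partitions. Theorem~\ref{thconv} and Lemma~\ref{lemclt}, applied to the vertices of $\Lambda$, still give
\[
S_\epsilon(X^n)\leq nC+\sqrt n\,q_\epsilon\Big(\min_\lambda Z_\lambda\Big)+O(\log n),
\]
where $\lambda$ ranges over the optimal vertices and $(Z_\lambda)$ is centered Gaussian with the covariance of $(\imath_\lambda(X))$. The binding constraints may then be linearly dependent, so that a direction satisfying \eqref{eqv} need not exist. We do not know whether the bound is tight for such sources.

\appendices

\section{Proof of Lemma~\ref{lemdec}}\label{appdec}

Fix a non-empty $\cS\subseteq\cU$, and consider the admissible $y'$ that differ from $y$ exactly on $\cS$. By \eqref{eqadm}, each of them satisfies $p(y'_\cS|y_{\cJ\setminus\cS})\geq2^{\gamma-r[\cS]}$. There are thus at most $2^{r[\cS]-\gamma}$ of them. Every hash that reads a component in $\cS$ has different inputs under $y$ and $y'$. Since the hashes are independent, they all agree with probability $2^{-r[\cS]}$. A union bound over $y'$ and $\cS$ gives the claim.

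\section{Proof of Lemma~\ref{lempa}}\label{apppa}

Let $\kappa\triangleq\lfloor s-\log|\Sigma|-2\log(1/\eta)\rfloor$. We assume $\kappa\geq1$, since the claim is otherwise trivial. Each user applies to its estimate a new public hash $G$ of length $\kappa$.

Let $F$ be the transcript without $G$; it includes $M$. Let $P(x,f)$ be the probability that $X=x$, $F=f$, and $(X,M)$ is regular. Condition on $M$ and group the transcripts according to $\sigma$. Assumptions 3 and 4 give
\[
\sum_f\max_xP(x,f)\leq\sum_{\sigma_0\in\Sigma}2^{\ell(\sigma_0)}\,2^{-s-\ell(\sigma_0)}=|\Sigma|2^{-s}.
\]
On the regular event, all the keys equal $G(X)$. By Lemma~\ref{lemlhl}, this event contributes at most $\frac12\sqrt{2^\kappa|\Sigma|2^{-s}}\leq\eta/2$ to the left-hand side of \eqref{eqsec}. By the triangle inequality, the complementary event contributes at most its probability, which is at most $\PP[X\notin\cE]+\eta$. The key is thus $\epsilon$-secret.

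\section{Proof of Lemma~\ref{lemclt}}\label{appclt}

Define $G(t)\triangleq\PP[\min_{j\in\cJ^*}Z_j\geq t]$ and $\kappa(\epsilon)\triangleq q_\epsilon(\min_{j\in\cJ^*}Z_j)$. Gaussian measures, including degenerate ones, are log-concave \cite{prekopa}, so $\log G$ is concave. Hence $y\mapsto\sup\{t:\log G(t)\geq y\}$ is concave and finite on $(-\infty,0)$. Its value at $y=\log(1-\epsilon)$ is $\kappa(\epsilon)$. It follows that $\kappa$ is locally Lipschitz on $(0,1)$.

Let $Y_n\triangleq n^{-1/2}(\min_{j\in\cJ}\sum_tg_j(X^{[t]})-n\nu)$. Orthants are convex, so Lemma~\ref{lembe} gives a constant $b$ such that $\PP[Y_n\geq t]\leq G(t)+b/\sqrt n$ for all $t$.

For $t$ in a bounded set, Hoeffding's inequality shows that a sum with $j\notin\cJ^*$ falls below $n\nu+\sqrt nt$ with exponentially small probability. After increasing $b$, we thus also have $\PP[Y_n\geq t]\geq G(t)-b/\sqrt n$ for such $t$. These two bounds give
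\[
\kappa(\epsilon_n-b/\sqrt n)\leq q_{\epsilon_n}(Y_n)\leq\kappa(\epsilon_n+b/\sqrt n).
\]
Both sides equal $\kappa(\epsilon)+O(n^{-1/2})$, which proves the lemma.

\section{Supporting lemmas}

\begin{lem}[Leftover hash lemma \cite{bbcm,renner}]\label{lemlhl}
Let $P$ be a non-negative function of $(x,f)$ with total mass at most one, and let $P(f)\triangleq\sum_xP(x,f)$. Let $G$ be a two-universal hash function with $\kappa$ output bits. Then
\[
\EE_G\sum_{k,f}\Big|\sum_{x:\,G(x)=k}P(x,f)-2^{-\kappa}P(f)\Big|\leq\sqrt{2^\kappa\sum_f\max_xP(x,f)}.
\]
\end{lem}

\begin{lem}[Strict complementary slackness \cite{gt}]\label{lemlp}
If the programs $\min\{c^{\mathsf T}R:AR\geq b\}$ and $\max\{b^{\mathsf T}\lambda:A^{\mathsf T}\lambda=c,\ \lambda\geq0\}$ are both feasible, then they have optimal solutions $R$ and $\lambda$ such that, for every $i$, $\lambda_i>0$ if and only if $(AR)_i=b_i$.
\end{lem}

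\begin{lem}[Multivariate Berry--Esseen theorem \cite{bentkus}]\label{lembe}
Let $Y_1,Y_2,\dots$ be independent and identically distributed, bounded, centered random vectors, and let $Z$ be centered Gaussian with the same covariance. There is a constant $b$ such that, for all $n$ and all convex Borel sets $A$,
\[
\Big|\PP\Big[n^{-1/2}\sum_{t\leq n}Y_t\in A\Big]-\PP[Z\in A]\Big|\leq b/\sqrt n.
\]
\end{lem}
A singular covariance matrix is covered by restricting to its range.

\end{document}
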